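# Anticanonical minimal models of potentially klt pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a projective $\mathbb Q$-factorial klt pair with pseudoeffective anti-log canonical divisor has an anticanonical minimal model if and only if it is potentially klt. This holds in every dimension and for real boundaries. Choi, Jang and Lee obtained this equivalence for rational boundaries assuming a termination conjecture. We show that their conjecture is false, and that the other half of their dichotomy fails without it. The existence theorem follows from termination of the minimal model program with scaling for potentially klt triples, with no bigness assumption.

## 1. Introduction

We work over $\mathbb C$ and use the terminology of [CJL]. A *triple* $(X,\Delta,D)$ is a projective pair $(X,\Delta)$ with a pseudoeffective $\mathbb R$-Cartier divisor $D$. It is *potentially klt* (pklt) if
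$$\inf_E\big(A_{X,\Delta}(E)-\sigma_E(D)\big)>0 .$$
Here $E$ runs over the prime divisors over $X$, $A$ is the log discrepancy, and $\sigma_E$ is Nakayama's asymptotic order of vanishing. A pair $(X,\Delta)$ is *pklt* if $(X,\Delta,-(K_X+\Delta))$ is a pklt triple.

Let $(X,\Delta)$ be $\mathbb Q$-factorial klt with $-(K_X+\Delta)$ pseudoeffective. An extremal ray is *admissible* if it is $(K_X+\Delta+D)$-negative for some pklt triple $(X,\Delta,D)$ with $D$ big. The *anticanonical MMP* contracts or flips $(K_X+\Delta)$-positive admissible rays.

Consider a $-(K_X+\Delta)$-nonpositive birational contraction to a $\mathbb Q$-factorial klt pair $(Y,\Delta_Y)$. It is an *anticanonical minimal model* if $-(K_Y+\Delta_Y)$ is nef. It is a *non-admissible model* if this divisor is not nef and no $(K_Y+\Delta_Y)$-positive extremal ray is admissible.

### Previous results

Choi, Jang and Lee construct the MMP for pklt triples and the anticanonical MMP. They conjecture that both always terminate [CJL, Conjectures 3.3 and 5.4], and they prove termination with scaling when $\Delta+D$ is a big $\mathbb Q$-divisor [CJL, Theorem 3.7]. Assuming Conjecture 5.4, they prove a dichotomy for rational $\Delta$: pklt pairs have anticanonical minimal models, and all other pairs have non-admissible models [CJL, Theorem 5.5].

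Unconditionally, a pklt pair was known to have an anticanonical minimal model when $-(K_X+\Delta)$ is big [CP, CJK], or when it has a birational Zariski decomposition [J]. See also [CJKL] for the program with scaling.

For ordinary klt pairs, Hashizume [Has] proved that every MMP terminates if the boundary is big. Building on preprints of OpenAI, Hacon–Wang [HW] and Hu–Liu [HL] proved termination with scaling without bigness, even in the Kähler setting.

Termination theorems for pairs or generalized pairs do not apply directly to triples, because $D$ comes with no decomposition into an effective part and a nef part. In the anticanonical case, finding a suitable decomposition is equivalent to the problem itself, by (4) below.

### New results

**Theorem A.** *Let $(X,\Delta)$ be a projective $\mathbb Q$-factorial klt pair with real boundary, such that $G=-(K_X+\Delta)$ is pseudoeffective. The following are equivalent.*

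1. *$(X,\Delta)$ is pklt.*
2. *For every ample $H$ with $G+H$ nef, the anticanonical MMP with scaling of $H$ can be run, and every such MMP terminates with an anticanonical minimal model.*
3. *$(X,\Delta)$ has an anticanonical minimal model.*
4. *There is a generalized klt pair $(X,\Delta+N,\mathbf M)$ with $N\ge0$ and $K_X+\Delta+N+\mathbf M_X\equiv0$.*

*If these hold, then all anticanonical MMPs of $(X,\Delta)$ are MMPs for one fixed NQC generalized klt pair. If moreover $\dim X\le4$, they all terminate.*

Here NQC means numerically equivalent to a nonnegative combination of nef Cartier divisors.

Let $\mathrm{Psef}^+(X)$ be the convex cone generated by the *rational* pseudoeffective classes. It contains all big classes and the classes of all effective $\mathbb R$-divisors.

**Theorem B.** *Let $(X,\Delta,D)$ be a $\mathbb Q$-factorial pklt triple with $[\Delta+D]\in\mathrm{Psef}^+(X)$; this holds for instance if $D$ is a $\mathbb Q$-divisor. Then every $(K_X+\Delta+D)$-MMP with scaling of an ample divisor terminates. If $K_X+\Delta+D$ is pseudoeffective, its transform on the last model is NQC. Otherwise the program ends with a Mori fibre space.*

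**Corollary C.** *Let $(X,\Delta)$ be a $\mathbb Q$-factorial pklt pair, for example a $\mathbb Q$-factorial klt Calabi–Yau pair. For every $D\in\mathrm{Psef}^+(X)$, the $D$-MMP with ample scaling can be run, and it ends with a model on which $D$ is nef. In particular, every rational class in the closed movable cone is nef on a small $\mathbb Q$-factorial modification of $X$.*

The hypotheses of Theorems A and B cannot be dropped.

**Theorem D.**

1. *There is a smooth projective fourfold $X$, with $-K_X$ big and $\sigma_E(-K_X)\le A_X(E)$ for all $E$, which has neither an anticanonical minimal model nor a non-admissible model. Every anticanonical MMP of $X$ is an infinite sequence of flips.*
2. *There is a pklt triple $(Y,0,D)$ on a smooth threefold, with $D$ irrational, for which every MMP is an infinite sequence of flips.*

Thus Conjectures 3.3 and 5.4 of [CJL] are false as stated. The first half of their dichotomy holds unconditionally, and the second half does not. We do not prove termination of arbitrary anticanonical MMPs for pklt pairs of dimension at least five.

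### Method and credit

The main step is a gap theorem (Theorem 4.1): a birational contraction that removes almost all of the asymptotic base locus of $K_X+\Delta+D$ makes this divisor nef.

For rational classes we adapt the Cartier index argument of [HW, §1.1 and §3], which is based on work of OpenAI. That argument plays a local theorem on valuations against a countability statement. We use the local theorem, quoted as (T3) below from a recent preprint, without reproving it. Theorem D does not depend on it.

The additional ingredients are uniform approximation of pseudoeffective classes by boundaries, the gap formulation, and a convexity argument for real coefficients.

## 2. Conventions and quoted results

Varieties are normal and projective, except for germs. A *valuation* is $v=c\cdot\operatorname{ord}_E$ with $c>0$. It is *integral* if $c\in\mathbb Z$. For an $\mathbb R$-Cartier divisor $M$, the number $v(M)$ is $c$ times the coefficient of $E$ in the pullback of $M$. We extend $A$ and $\sigma$ homogeneously in $v$.

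We use the following standard facts [Nak, Chapter III], [ELMNP].

- On the pseudoeffective cone, $\sigma_v$ is homogeneous, subadditive and lower semicontinuous. It is invariant under birational pullback and vanishes on nef classes.
- If $\Gamma\ge0$, then $\sigma_v(\Gamma)\le v(\Gamma)$. For a big $\mathbb Q$-divisor $Q$, $\sigma_v(Q)$ is the infimum of $v(\Gamma)$ over effective $\Gamma\sim_{\mathbb Q}Q$.
- For a pseudoeffective class $P$ on a smooth variety, only finitely many prime divisors $E$ on that variety have $\sigma_E(P)>0$.

If $X$ is klt and $Z$ is an $\mathbb R$-Cartier divisor on a birational model, a log resolution shows that $|v(Z)|\le C_ZA_X(v)$ for all $v$. In particular, for a resolution $W\to X$, each of $A_X$ and $A_W$ is bounded by a constant multiple of the other.

Besides the cone theorem, we use four results.

**(T1)** [BCHM, Corollary 1.4.2]. For a $\mathbb Q$-factorial klt pair with big boundary, the MMP with scaling of an ample divisor can be run and terminates.

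**(T2)** (A special case of [Bir, Theorem 1.8].) Fix a $\mathbb Q$-factorial variety $X$, a number $\epsilon>0$ and a bounded subset of $N^1(X)_{\mathbb R}$. There is $t>0$ such that $(X,(1+t)\Theta)$ is lc whenever $(X,\Theta)$ is an $\epsilon$-lc pair with $[\Theta]$ in that subset.

**(T3)** ([OAI, Theorem 3.1], in the form recorded in [HW, Theorem 4.1].) Let $(V_i,o_i)$ be a sequence of algebraic Gorenstein klt germs of fixed dimension $n\geq 2$. Suppose a finite cyclic group $G_i$ acts on an affine representative, fixes $o_i$, and admits a semi-invariant generator of the canonical sheaf. Choose $\gamma_i\in G_i$. After passing to a subsequence, there are a constant $C$, an integer $\ell\ge1$, and divisorial valuations $w_i$ centred at $o_i$ with the following properties:

- $A_{V_i}(w_i)\le C$;
- if $h\ne0$ is a semi-invariant rational function whose character takes the value $e^{2\pi\sqrt{-1}\,a}$ at $\gamma_i$, then $w_i(h)\equiv\ell a\pmod{\mathbb Z}$.

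**(T4)** [CT]. Every sequence of flips for an NQC generalized lc pair of dimension at most four with pseudoeffective adjoint divisor terminates.

## 3. Approximation of pseudoeffective classes

In Sections 3–5, $X$ is $\mathbb Q$-factorial and klt, of dimension $n\ge2$. (For curves, Theorem B is trivial.)

Call a pseudoeffective class $B$ *pklt* if $(X,0,B)$ is pklt. Such classes form a convex set. If $(X,\Delta,D)$ is pklt, then $\Delta+D$ is a pklt class, because $\sigma_v(\Delta+D)\le v(\Delta)+\sigma_v(D)$.

The stabilization argument in the next lemma goes back to Hacon and Lehmann; see [Leh] and [HW, §2].

**Lemma 3.1.** *Let $P$ be a pseudoeffective class on $X$ and let $p:W\to X$ be a resolution.*

1. *For each $m\ge1$ there is a nonzero ideal $\mathfrak a_m\subset\mathcal O_W$ such that, for all $v$,*
$$m\sigma_v(P)-A_W(v)\le v(\mathfrak a_m)\le m\sigma_v(P).$$
*In particular, $\sigma_v(P)/A_X(v)$ is bounded.*
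2. *For each $\eta>0$, every pseudoeffective class $P'$ sufficiently close to $P$ satisfies $\sigma_v(P')\ge\sigma_v(P)-\eta A_X(v)$ for all $v$.*
3. *There are a constant $C>0$ and effective $\mathbb Q$-divisors $\Gamma_m$ on $X$ with $[\Gamma_m]\to P$ and $v(\Gamma_m)\le\sigma_v(P)+\frac CmA_X(v)$ for all $v$.*

*Proof.* Let $Q$ be a big $\mathbb Q$-divisor on $W$. Its asymptotic multiplier ideal $\mathcal J(\|Q\|)$ equals $\mathcal J(Z)$ for some effective $Z\sim_{\mathbb Q}Q$. We have
$$\sigma_v(Q)-A_W(v)\le v(\mathcal J(\|Q\|))\le\sigma_v(Q).\tag{3.1}$$
The first inequality follows from the definition of $\mathcal J(Z)$. The second follows from subadditivity: for sufficiently divisible $k$, the base ideal of $|kQ|$ lies in $\mathcal J(\|Q\|)^k$ [Laz, Chapter 11].

Fix a very ample divisor $H_W$. Choose Cartier divisors $G_m$ such that the classes $G_m-mp^*P$ are bounded and $G_m-mp^*P-K_W-nH_W$ is ample.

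Now fix $m$. Choose $\mathbb Q$-divisors $Q_k$ with classes tending to $mp^*P$, such that all $Q_k-Q_{k+1}$ are ample and $G_m-Q_1-K_W-nH_W$ is ample. The ideals $\mathcal J(\|Q_k\|)$ decrease with $k$. By Nadel vanishing and Castelnuovo–Mumford regularity, their twists by $G_m$ are globally generated. Since $H^0(W,G_m)$ is finite dimensional, these ideals equal a fixed ideal $\mathfrak a_m$ for all $k\ge k_0$. Letting $k\to\infty$ in (3.1) proves (1).

If $P'$ is close to $P$, then $Q_{k_0}-mp^*P'$ is ample. Hence
$$m\sigma_v(P')\ge\sigma_v(Q_{k_0})\ge v(\mathfrak a_m)\ge m\sigma_v(P)-A_W(v).$$
Taking $m$ large proves (2).

Let $Z_m$ be the divisor of a general section of $\mathcal O_W(G_m)\otimes\mathfrak a_m$. Its moving part on a log resolution $W'$ of $\mathfrak a_m$ is smooth. Therefore
$$v(Z_m)\le v(\mathfrak a_m)+A_{W'}(v)\le m\sigma_v(P)+A_W(v).$$
By the negativity lemma, the exceptional divisor $p^*p_*Z-Z$ depends only on the numerical class of $Z$. It is linear in that class and vanishes on pullbacks from $X$. So the divisors $p^*p_*Z_m-Z_m$ have bounded coefficients, and $\Gamma_m=\frac1mp_*Z_m$ satisfies (3). ∎

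**Lemma 3.2.** *Let $B$ be a pseudoeffective class on $X$.*

1. *If $\sigma_v(B)\le A_X(v)$ for all $v$, then $B$ is a limit of classes of effective divisors $\Theta_m$ with $(X,\Theta_m)$ klt.*
2. *$B$ is pklt if and only if there is $\delta>0$ with $\sigma_v(B)\le(1-\delta)A_X(v)$ for all $v$.*
3. *If $B$ is pklt and $P$ is pseudoeffective, then $B+sP$ and $(1-s)B+sP$ are pklt for small $s>0$.*

For rational classes, (2) is [CJKL, Proposition 4.1].

*Proof.* Take $\Gamma_m$ from Lemma 3.1(3) and put $\Theta_m=\Gamma_m/(1+2C/m)$. Then
$$A_X(v)-v(\Theta_m)\ge\frac{A_X(v)-\sigma_v(B)+(C/m)A_X(v)}{1+2C/m}.$$
This proves (1).

If $B$ is pklt, the same inequality shows that the pairs $(X,\Theta_m)$ are $\epsilon$-lc for a fixed $\epsilon>0$. By (T2) there is $t>0$ with $(1+t)v(\Theta_m)\le A_X(v)$ for all $m$ and $v$. Lower semicontinuity gives $(1+t)\sigma_v(B)\le A_X(v)$. The converse in (2) holds because $\inf_EA_X(E)>0$.

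Part (3) follows from (2) and Lemma 3.1(1). ∎

The next lemma and its proof are a version of the countability argument in [HW, §3].

**Lemma 3.3.** *For each pseudoeffective class $P$ on $X$ there is a countable set $\Sigma\subset\mathbb R$ with the following property. If $v_j$ are integral valuations with $A_X(v_j)$ bounded, then a subsequence of $\sigma_{v_j}(P)$ converges to an element of $\Sigma$.*

*Proof.* Take $W$ and $\mathfrak a_m$ as in Lemma 3.1. Fix a tower of smooth models $\cdots\to W_2\to W_1\to W$ such that $\mathfrak a_1,\dots,\mathfrak a_s$ become invertible on $W_s$. Let $\mathcal Q_s$ be the finite set of prime divisors $Q\subset W_s$ with $\sigma_Q(P)>0$. Let $\Sigma$ be the group generated by the numbers $\sigma_Q(P)$ with $Q\in\bigcup_s\mathcal Q_s$.

Suppose $A_W(v_j)\le N$. The integers
$$v_j(K_{W_s/W})=A_W(v_j)-A_{W_s}(v_j)$$
lie in $[0,N]$ and are nondecreasing in $s$. After passing to a diagonal subsequence, for each $s$ they equal a constant $b_s$ for $j\gg0$. Choose $s_0$ with $b_s=b_{s_0}$ for all $s\ge s_0$.

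For each $s\ge s_0$ and $j\gg0$ we then have $v_j(K_{W_s/W_{s_0}})=0$. So $W_s\to W_{s_0}$ is an isomorphism at the generic point of the centre of $v_j$. After passing to a further subsequence, the bounded integers $v_j(Q)$, for $Q\in\mathcal Q_{s_0}$, are constants $c_Q$.

Fix $m$. For $j\gg0$, the ideal $\mathfrak a_m\mathcal O_{W_{s_0}}$ is principal at the generic point of the centre of $v_j$. By Lemma 3.1(1), its divisorial components belong to $\mathcal Q_{s_0}$. Hence $v_j(\mathfrak a_m)=\sum c_Q\operatorname{ord}_Q(\mathfrak a_m)$, and Lemma 3.1(1) gives
$$\Big|\sigma_{v_j}(P)-\sum c_Q\sigma_Q(P)\Big|\le\frac1m\Big(N+\sum c_QA_W(Q)\Big).$$
Since $m$ is arbitrary, $\sigma_{v_j}(P)\to\sum c_Q\sigma_Q(P)\in\Sigma$. ∎

## 4. The gap theorem

Let $\varphi:X\dashrightarrow Y$ be a birational contraction to a $\mathbb Q$-factorial variety. For an $\mathbb R$-divisor $M$ on $X$, put $M_Y=\varphi_*M$ and
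$$e_\varphi(M;v)=v(M)-v(M_Y).$$
This is linear in $M$. By the negativity lemma it depends only on the numerical class of $M$. Note that $e_\varphi(K_X;v)=A_Y(v)-A_X(v)$.

For pseudoeffective $P$, define the *defect*
$$d_\varphi(P;v)=\sigma_v(P)-e_\varphi(P;v).$$
It satisfies
$$d_\varphi(P;v)\ge\sigma_v(P_Y)\ge0.\tag{4.1}$$
Indeed, take $\Gamma_m$ as in Lemma 3.1(3). Then $\sigma_v(\varphi_*\Gamma_m)\le v(\Gamma_m)-e_\varphi(\Gamma_m;v)$, and (4.1) follows by lower semicontinuity.

**Theorem 4.1.** *Let $B\in\mathrm{Psef}^+(X)$ be a pklt class such that $L=K_X+B$ is pseudoeffective. There is $\eta>0$ with the following property. If $\varphi:X\dashrightarrow Y$ is a birational contraction to a $\mathbb Q$-factorial variety and*
$$d_\varphi(L;v)\le\eta A_X(v)\quad\text{for all }v,$$
*then $L_Y$ is NQC, and in particular nef.*

We prove the rational case in this section and the general case in Section 5.

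**Lemma 4.2.** *Let $y_i\in Y_i$ be closed points of $n$-dimensional $\mathbb Q$-factorial klt varieties. Let $M_i$ be a Weil divisor of Cartier index $r_i$ at $y_i$, and let $a_i\in\frac1{r_i}\mathbb Z$. After passing to a subsequence, there are an integer $\ell\ge1$ and integral valuations $v_i$ on $Y_i$ such that $A_{Y_i}(v_i)$ is bounded and $v_i(M_i)\equiv\ell a_i\pmod{\mathbb Z}$.*

*Proof.* We drop the index $i$ while constructing a cover. The classes of $K_Y$ and $M$ generate a finite subgroup $\bigoplus_k(\mathbb Z/m_k)[D_k]$ of the local class group at $y$. Shrink $Y$ to an affine neighbourhood on which $m_kD_k=\operatorname{div}f_k$, and on which $K_Y$ and $M$ are linearly equivalent to integral combinations of the $D_k$. Form the index cover
$$\pi:V=\operatorname{Spec}\bigoplus_{0\le u_k<m_k}\mathcal O_Y\Big(\sum u_kD_k\Big)z^u\longrightarrow Y,\qquad z_k^{m_k}=f_k.$$

The cover is normal and étale in codimension one, with group $\prod\mu_{m_k}$. It has a single point $o$ over $y$, because no $\sum u_kD_k$ with $u\neq0$ in this range is principal at $y$.

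Since $\operatorname{div}z_k=\pi^*D_k$, the canonical sheaf of $V$ has a semi-invariant generator. Thus $V$ is klt and Gorenstein. Likewise $\pi^*M=\operatorname{div}h$ for a semi-invariant rational function $h$ whose character $\chi$ has order $r$.

Choose $\gamma$ with $\chi(\gamma)=e^{2\pi\sqrt{-1}\,a}$, and apply (T3) to the groups $\langle\gamma_i\rangle$. Let $v_i$ be the restriction of $w_i$ to $\mathbb C(Y_i)$. It is divisorial, and it is integral because functions on $Y_i$ are invariant. Finally, $A_{Y_i}(v_i)=A_{V_i}(w_i)$ by the ramification formula, and $v_i(M_i)=w_i(h_i)\equiv\ell a_i$. ∎

*Proof of Theorem 4.1 for rational $B$.* We may take $B$ to be a $\mathbb Q$-divisor, so NQC just means nef. Suppose the theorem fails. Then there are contractions $\varphi_i:X\dashrightarrow X_i$ such that $L_i=\varphi_{i*}L$ is not nef and
$$d_i(L;v)\le\eta_iA_X(v),\qquad\eta_i\to0.$$
Here $d_i=d_{\varphi_i}$, and similarly $e_i=e_{\varphi_i}$. Take $\delta$ as in Lemma 3.2(2). We may assume $\eta_i\le\delta/2$.

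*Step 1: discrepancies.* We have $e_i(L;v)\ge-\eta_iA_X(v)$. By (4.1),
$$0\le\sigma_v(B_i)\le\sigma_v(B)-e_i(L;v)+A_{X_i}(v)-A_X(v)\le A_{X_i}(v)-\tfrac\delta2A_X(v).\tag{4.2}$$
In particular, $X_i$ is klt and $A_X\le\frac2\delta A_{X_i}$.

*Step 2: Cartier indices.* Fix a positive multiple $M$ of $L$ that is Cartier. We claim that the Weil divisors $M_i$ have bounded Cartier indices. If not, pass to a subsequence with local indices $r_i\to\infty$ at points $x_i\in X_i$. Let $\Sigma$ be the countable set given by Lemma 3.3 for $M$. Choose a real number $\alpha$ outside the $\mathbb Q$-span of $\Sigma\cup\{1\}$.

Apply Lemma 4.2 with $a_i=\lfloor r_i\alpha\rfloor/r_i$. By Step 1, the resulting integral valuations $v_i$ have $A_X(v_i)$ bounded. Hence $d_i(M;v_i)\to0$. By Lemma 3.3, along a subsequence,
$$e_i(M;v_i)=\sigma_{v_i}(M)-d_i(M;v_i)\longrightarrow s\in\Sigma .$$
On the other hand $v_i(M)\in\mathbb Z$, so $e_i(M;v_i)\equiv-\ell a_i\pmod{\mathbb Z}$. In the limit, $s+\ell\alpha\in\mathbb Z$. This contradicts the choice of $\alpha$.

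So there is an integer $I\geq1$ such that every $IL_i$ is Cartier.

*Step 3: lengths of rays.* Put $t=2nI$ and fix $i$ with $t\eta_i\le\delta/2$. By (4.1) and (4.2),
$$\sigma_v(B_i+tL_i)\le A_{X_i}(v)\quad\text{for all }v.$$
By Lemma 3.2(1), there are klt pairs $(X_i,\Theta_m)$ with $[K_{X_i}+\Theta_m]\to(1+t)[L_i]$.

Let $R$ be an $L_i$-negative extremal ray. For $m\gg0$ it is $(K_{X_i}+\Theta_m)$-negative, so it contains curves. Let $C$ be a curve in $R$ of minimal degree with respect to an ample Cartier divisor. The cone theorem gives $-(K_{X_i}+\Theta_m)\cdot C\le2n$ for $m\gg0$. In the limit,
$$\frac{1+t}{I}\le-(1+t)L_i\cdot C\le2n,$$
which contradicts $t=2nI$. ∎

**Proposition 4.3.** *Let $B$ be a pklt class and $L=K_X+B$. If $L$ is pseudoeffective, assume that the conclusion of Theorem 4.1 holds for $B$. Then the $L$-MMP with scaling of an ample divisor can be run, and every such MMP terminates. If $L$ is pseudoeffective, the output $\varphi:X\dashrightarrow Y$ has $L_Y$ NQC, and*
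$$\sigma_v(L)=e_\varphi(L;v)\quad\text{for all }v.\tag{4.3}$$

*Proof.* Let $H$ be ample with $L+H$ nef. Write $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ for the program, and $\lambda_i$ for the nef threshold on $X_i$.

For $t>0$, Lemma 3.2(1) writes $B+tH$ as the sum of the class of a klt boundary and an ample class. So $B+tH\equiv\Gamma_t$ for a big klt boundary $\Gamma_t$. As long as $\lambda_i>t$, our program is a $(K_X+\Gamma_t)$-MMP with ample scaling. By (T1), the steps exist, and an infinite program must have $\lambda_i\to0$.

Suppose the program is infinite. The $j$-th step is $L$-negative and $(L+\lambda_jH)$-trivial. Put $c_j(v)=v(L_j)-v(L_{j+1})\ge0$. Then
$$e_i(L+\lambda_iH;v)=\sum_{j<i}\Big(1-\frac{\lambda_i}{\lambda_j}\Big)c_j(v),$$
which lies between $0$ and $e_i(L;v)$. Since $L_i+\lambda_iH_i$ is nef, the class $L+\lambda_iH$ is pseudoeffective and
$$\sigma_v(L+\lambda_iH)\le e_i(L;v).$$
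Thus $L$ is pseudoeffective. By Lemma 3.1(2), for $i\gg0$ and all $v$,
$$d_i(L;v)\le\sigma_v(L)-\sigma_v(L+\lambda_iH)\le\eta A_X(v).$$
So $L_i$ is nef, a contradiction.

If $L$ is pseudoeffective, the program cannot end with a Mori fibre space. On a common resolution, the pullback of $L$ is the pullback of the nef divisor $L_Y$ plus an effective divisor. Hence $\sigma_v(L)\le e_\varphi(L;v)$, and (4.1) gives (4.3). The defect is zero, so $L_Y$ is NQC. ∎

**Corollary 4.4.** *If $B$ is a rational pklt class and $L=K_X+B$ is pseudoeffective, then there is an integer $I\ge1$ such that $I\sigma_v(L)\in\mathbb Z$ for every integral valuation $v$.*

*Proof.* Use (4.3), choosing $I$ so that $IL$ and $IL_Y$ are Cartier. ∎

## 5. Real coefficients

**Proposition 5.1.** *Let $B$ be as in Theorem 4.1. Let $\mathcal A\subset N^1(X)_{\mathbb R}$ be the smallest rational affine subspace containing $B$. There is a convex neighbourhood $U$ of $B$ in $\mathcal A$ such that:*

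- *every $B'\in U$ is pklt and $K_X+B'$ is pseudoeffective;*
- *for every $v$, the function $B'\mapsto\sigma_v(K_X+B')$ is affine on $U$.*

We encode a cube of classes by one rational class on a $(\mathbb P^1)^r$-bundle. Such bundles are a standard device for section rings; compare [HL, Lemma 3.1]. Here finite generation is unavailable, and Corollary 4.4 replaces it.

*Proof.* Let $r=\dim\mathcal A$. We may assume $r\ge1$.

The class $B$ lies in the relative interior of a cone generated by finitely many rational pseudoeffective classes, and the span of this cone contains $\mathcal A$. So $B$ is interior to a simplex in $\mathcal A$ consisting of pseudoeffective classes. By Lemma 3.2(3), shrinking this simplex towards $B$ makes all its points pklt.

We can therefore parametrize $\mathcal A$ by $B_a=B_0+\sum_{j=1}^ra_jM_j$, with $B_0$ and $M_j$ $\mathbb Q$-divisors, so that:

- $B_a$ is pklt for all $a\in[-1,2]^r$;
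- $B=B_{a^*}$ with $a^*\in(0,1)^r$.

The point $a^*$ lies on no rational affine hyperplane. Put $L_a=K_X+B_a$.

*Step 1: the bundle.* Choose an integer $b\ge1$ with all $bM_j$ Cartier. Let $\pi:\tilde X\to X$ be the fibre product of the bundles $\mathbb P(\mathcal O\oplus\mathcal O(bM_j))$. It is $\mathbb Q$-factorial and klt.

The two standard sections of the $j$-th factor give disjoint divisors $T_j^0$ and $T_j^\infty$, labelled so that $T_j^\infty\sim T_j^0+b\pi^*M_j$. With $T=\sum_j(T_j^0+T_j^\infty)$, we have $K_{\tilde X}\sim\pi^*K_X-T$. Put
$$Z_a=\frac1b\sum_j\big(a_jT_j^0+(1-a_j)T_j^\infty\big).$$
The classes
$$\tilde B=T+Z_a+\pi^*B_a,\qquad\tilde L=K_{\tilde X}+\tilde B=Z_a+\pi^*L_a$$
are independent of $a$, and hence rational. Taking $a=a^*$ shows that both are pseudoeffective.

*Step 2: $\tilde B$ is pklt.* Choose $0<\delta<1/b$ such that $\sigma_v(B_a)\le(1-\delta)A_X(v)$ for all $a\in\{-1,2\}^r$ and all $v$.

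Let $u$ be a valuation on $\tilde X$. Set $a_j=-1$ if $u(T_j^\infty)=0$, and $a_j=2$ otherwise. In the second case $u(T_j^0)=0$. Thus $T+Z_a$ is effective and $u(T+Z_a)=(1-1/b)u(T)$.

By Lemma 3.2(1), $B_a/(1-\delta)$ is a limit of classes of klt boundaries $\Theta_m$. The pairs $(\tilde X,T+\pi^*\Theta_m)$ are lc. By lower semicontinuity,
$$\sigma_u(\pi^*B_a)\le(1-\delta)\big(A_{\tilde X}(u)-u(T)\big).$$
Adding the two estimates gives $\sigma_u(\tilde B)\le(1-\delta)A_{\tilde X}(u)$. So $\tilde B$ is pklt.

Corollary 4.4 now gives an integer $I$ with $I\sigma_u(\tilde L)\in\mathbb Z$ for all integral valuations $u$ on $\tilde X$.

*Step 3: a formula for $\sigma(\tilde L)$.* Let $v$ be an integral valuation on $X$ and let $w\in\mathbb Z^r$. Trivialize the bundles near the generic point of the centre of $v$, with fibre coordinates $z_j$ vanishing on $T_j^0$. The formula
$$v_w\Big(\sum_\mu f_\mu z^\mu\Big)=\min_\mu\big(v(f_\mu)+\langle w,\mu\rangle\big)$$
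defines an integral divisorial valuation on $\tilde X$. It satisfies
$$b\,v_w(Z_a)=\langle w,a\rangle+\sum_j\max(-w_j,0).$$

Let $\Pi$ be the compact convex set of $a\in[0,1]^r$ for which $L_a$ is pseudoeffective. We claim that
$$\sigma_{v_w}(\tilde L)=\min_{a\in\Pi}\big(v_w(Z_a)+\sigma_v(L_a)\big).\tag{5.1}$$

The inequality $\le$ follows from subadditivity and $\sigma_{v_w}(\pi^*L_a)\le\sigma_v(L_a)$.

For the converse, let $H$ be an ample Cartier divisor on $X$ and let $t>0$ be rational. The divisor $\tilde L+t\pi^*H$ is big, since $\tilde L$ is pseudoeffective and $\pi$-ample. A section of a divisible multiple $m(\tilde L+t\pi^*H)$ is a sum of weight vectors for the fibrewise torus action, and its $v_w$-order is the minimum of their orders. The divisor of a weight vector is $m(Z_a+\pi^*\Gamma)$, where $a\in[0,1]^r$ and $0\le\Gamma\sim_{\mathbb Q}L_a+tH$. Hence
$$\sigma_{v_w}(\tilde L)\ge\sigma_{v_w}(\tilde L+t\pi^*H)\ge\inf_a\big(v_w(Z_a)+\sigma_v(L_a+tH)\big),$$
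where the infimum is over those $a\in[0,1]^r$ with $L_a+tH$ pseudoeffective. Let $t\to0$. Compactness of the cube and lower semicontinuity give (5.1).

*Step 4: convexity.* Fix a prime divisor $E$ over $X$. Put $f(a)=b\,\sigma_E(L_a)$ on $\Pi$ and $f=+\infty$ elsewhere. This function is convex and lower semicontinuous. On $\mathbb R^r\times\mathbb R_{>0}$, define the concave homogeneous function
$$g(w,k)=\min_{a\in\Pi}\big(\langle w,a\rangle+kf(a)\big).$$
Apply (5.1) with $v=k\operatorname{ord}_E$. Together with Step 2, it shows that $g$ takes values in $\frac1I\mathbb Z$ at integral points.

Let $x$ be a point where $g$ is differentiable, and let $a$ attain the minimum at $x$. Then $\nabla g(x)=(a,f(a))$. Choose integral points $x_m$ with $x_m/m\to x$. Supergradients of a concave function converge to the gradient at a point of differentiability. By homogeneity, for each coordinate vector $\mathbf e_j$ with $j\le r$,
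$$g(x_m+\mathbf e_j)-g(x_m)\longrightarrow a_j .$$
So $a$ belongs to the finite set $F=[0,1]^r\cap\frac1I\mathbb Z^r$, which does not depend on $E$.

Points of differentiability are dense. By continuity, the minimum defining $g$ can therefore always be taken over $F\cap\Pi$. By Legendre duality, the epigraph of $f$ is the convex hull of the vertical half-lines above the points $(a,f(a))$ with $a\in F\cap\Pi$. Thus $\Pi$ is subdivided into polytopes with vertices in $F$, on each of which $f$ is affine.

Remove from $\mathbb R^r$ the finitely many affine hyperplanes spanned by points of $F$, and let $U$ be the component containing $a^*$. Since $a^*$ lies on no rational hyperplane, it is interior to an $r$-dimensional cell of the subdivision. This cell contains $U$. As $U$ does not depend on $E$, the proposition follows. ∎

*Proof of Theorem 4.1 in general.* Write $B=\sum r_kB^{(k)}$ with rational classes $B^{(k)}\in U$, where $r_k>0$ and $\sum r_k=1$. Put $L^{(k)}=K_X+B^{(k)}$. By Proposition 5.1,
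$$d_\varphi(L;v)=\sum r_k\,d_\varphi(L^{(k)};v).$$
Every term is nonnegative by (4.1). Let $\eta_k$ be the constant given by the rational case for $B^{(k)}$, and take $\eta=\min_kr_k\eta_k$. Then every $L^{(k)}_Y$ is nef, so $L_Y$ is NQC. ∎

*Proof of Theorem B.* Apply Theorem 4.1 and Proposition 4.3 to $B=\Delta+D$. If $K_X+B$ is not pseudoeffective, it cannot become nef, so the program ends with a Mori fibre space. ∎

## 6. Anticanonical minimal models

*Proof of Theorem A.*

**(1)⇒(2).** The class $-K_X=\Delta+G$ is pklt. By Lemma 3.2(3), for small rational $s>0$ so is
$$B=-K_X+sG=-(1+s)K_X-s\Delta .$$
Write $s\Delta$ as a convex combination of $\mathbb Q$-divisors $\Delta'\le(1+s)\Delta$. Each class
$$-(1+s)K_X-\Delta'=(1+s)G+\big((1+s)\Delta-\Delta'\big)$$
is rational and pseudoeffective. Hence $B\in\mathrm{Psef}^+(X)$.

Since $K_X+B=sG$, Proposition 4.3 shows that the $G$-MMP with scaling of $H$ can be run and terminates. Its output $\varphi:X\dashrightarrow Y$ has $G_Y$ NQC. On a common log resolution $p:W\to X$, $q:W\to Y$, write
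$$p^*G=q^*G_Y+F,\qquad F\ge0.\tag{6.1}$$
By (4.3), $v(F)=\sigma_v(G)$. Therefore $A_{Y,\Delta_Y}(v)=A_{X,\Delta}(v)-\sigma_v(G)>0$, and $Y$ is an anticanonical minimal model.

It remains to check that the rays used are admissible. For small $\epsilon>0$, the numbers
$$A_{X,\Delta}(E)-(1+\epsilon)\sigma_E(G)=A_{Y,\Delta_Y}(E)-\epsilon\operatorname{ord}_E(F)\tag{6.2}$$
have a positive lower bound. On any model $X_i$ of a $G$-MMP we have $e_i(G;E)\ge0$, and (4.1) gives
$$A_{X_i,\Delta_i}(E)-(1+\epsilon)\sigma_E(G_i)\ge A_{X,\Delta}(E)-(1+\epsilon)\sigma_E(G)+\epsilon\,e_i(G;E).$$
So $(X_i,\Delta_i,(1+\epsilon)G_i)$ is pklt. Adding a sufficiently small ample divisor to $(1+\epsilon)G_i$ shows that any given $G_i$-negative extremal ray is admissible.

**(2)⇒(3)** is clear.

**(3)⇒(4).** An anticanonical minimal model gives a decomposition (6.1). Let $\mathbf M$ be the nef b-divisor defined by $q^*G_Y$, and put $N=p_*F$. Then $K_X+\Delta+N+\mathbf M_X=0$. The generalized log discrepancies are the log discrepancies of $(Y,\Delta_Y)$, so the generalized pair is klt.

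**(4)⇒(1).** Let $p:W\to X$ be a log resolution on which $\mathbf M$ descends. Write
$$K_W+\Theta_W+\mathbf M_W\equiv0,\qquad K_W+\Delta_W=p^*(K_X+\Delta),$$
where $p_*\Theta_W=\Delta+N$. Then $p^*G\equiv\mathbf M_W+(\Theta_W-\Delta_W)$, and $\Theta_W-\Delta_W\ge0$ by the negativity lemma. Hence
$$A_{X,\Delta}(E)-\sigma_E(G)\ge A_{W,\Theta_W}(E),$$
and the right side has a positive lower bound.

**The last assertions.** Construct $N$ and $\mathbf M$ from the model found in (1)⇒(2), so that $\mathbf M$ is NQC. The generalized pair
$$\big(X,\ \Delta+(1+\epsilon)N,\ (1+\epsilon)\mathbf M\big)$$
has log discrepancies (6.2), so it is klt. Its adjoint divisor is $\epsilon G$. Every anticanonical MMP is therefore an MMP for this generalized pair. In dimension at most four it terminates by (T4). ∎

*Proof of Corollary C.* For small $s>0$, the class $B=-K_X+sD$ is pklt and lies in $\mathrm{Psef}^+(X)$. Since $K_X+B=sD$, Proposition 4.3 applies. By (4.3), a contracted prime divisor $E\subset X$ has $\sigma_E(D)>0$. This is impossible if $D$ lies in the closed movable cone. ∎

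## 7. The counterexamples

We apply Cutkosky's $\mathbb P^1$-bundle construction [Cut] to a threefold of Oguiso [Og, §6].

Let $Y\subset\mathbb P^3\times\mathbb P^3$ be a general complete intersection of bidegrees $(1,1)$, $(1,1)$, $(2,2)$. Oguiso shows the following.

- $Y$ is a smooth Calabi–Yau threefold with $\operatorname{Pic}Y=\mathbb ZH_1\oplus\mathbb ZH_2$. Its nef cone is spanned by the two hyperplane classes $H_1$ and $H_2$.
- The two projections have degree two. Their covering involutions $\tau_1,\tau_2$ are isomorphisms in codimension one, with $\tau_i^*H_i=H_i$ and $\tau_i^*H_j=6H_i-H_j$ for $j\ne i$.

Call the cones $g^*\mathrm{Nef}(Y)$, for $g\in\langle\tau_1,\tau_2\rangle$, *chambers*. Their union, with the origin removed, is the open cone $\mathcal C$ bounded by the irrational rays of
$$(3+2\sqrt2)H_1-H_2\qquad\text{and}\qquad(3+2\sqrt2)H_2-H_1 .$$
These two classes are eigenvectors of $(\tau_1\tau_2)^*$ with positive eigenvalues different from $1$, so they have volume zero. Thus $\overline{\mathcal C}$ is the pseudoeffective cone. We record two consequences.

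**(a)** Every nonzero effective integral divisor on $Y$ has class in $\mathcal C$. Every rational class in $\mathcal C$ has a multiple without fixed divisors.

**(b)** If a rational class $M$ is interior to $g^*\mathrm{Nef}(Y)$, then its sufficiently divisible multiples define the map $g:Y\dashrightarrow Y$. Maps coming from distinct chambers do not differ by an isomorphism of the targets.

*Proof of Theorem D(2).* Let $D$ be a small nonzero class on a boundary ray of $\mathcal C$. By Lemma 3.1(1), the triple $(Y,0,D)$ is pklt.

Exceptional divisors of birational contractions are rigid. So by (a), every birational contraction of $Y$ is small. By (b), every small $\mathbb Q$-factorial modification is one of the maps $g$. Since $D$ lies in no chamber, it never becomes nef. Since $D$ is pseudoeffective, no Mori fibre space occurs. Hence every MMP is an infinite sequence of flips. ∎

*Proof of Theorem D(1).* Put $H=H_1+H_2$, and let
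$$\pi:X=\mathbb P_Y(\mathcal O\oplus\mathcal O(H))\to Y .$$
Let $S$ and $T$ be the two disjoint standard sections, with $T\sim S+\pi^*H$. Then $|T|$ is free and big, and
$$-K_X\sim S+T\sim2T-\pi^*H .$$
So $-K_X$ is big. The pair $(X,S+T)$ is lc, and its only lc places are $S$ and $T$. In particular, $\sigma_E(-K_X)\le A_X(E)$ for all $E$.

Every class on $X$ has the form $aT+\pi^*M$, and this class restricts to $M$ on $S\cong Y$. Let $\mathcal M$ be the set of classes with $a\ge0$ and $M\in\mathcal C\cup\{0\}$. By (a), every rational class in $\mathcal M$ has a multiple without fixed divisors. Every prime divisor other than $S$ has class in $\mathcal M$.

Let $X\dashrightarrow X'$ be any birational contraction to a $\mathbb Q$-factorial projective variety. We show that it is small, and that $X'$ is klt and has a $K_{X'}$-positive admissible ray.

*Step 1: the contraction is small.* Only $S$ can be contracted, since every other prime divisor has a multiple that moves. Suppose $S$ is contracted. Then $\operatorname{Pic}(X')_{\mathbb Q}$ has rank two. So we can choose an ample divisor on $X'$ whose pullback $P=aT+\pi^*M$ to $X$ has $M\ne0$.

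A multiple of $P$ has no fixed divisors, so $a\ge0$ and $M\in\mathcal C$. For small rational $\epsilon>0$,
$$P+\epsilon S=(a+\epsilon)T+\pi^*(M-\epsilon H)\in\mathcal M .$$
But $S$ is exceptional over $X'$, so it is a fixed component of all divisible multiples of $P+\epsilon S$. This is a contradiction.

From now on we identify divisors on $X$ and $X'$.

*Step 2: ample classes on $X'$ determine a single chamber.* Let $P=aT+\pi^*M$ be a rational class that is ample on $X'$. Then $a>0$. For divisible $m$, the restriction
$$H^0(X,mP)\to H^0(S,mM)$$
is surjective, because $T$ is disjoint from $S$. So the map from $S$ to its strict transform in $X'$ is the map defined by $|mM|$. By (b), there is at most one chamber whose interior contains such a class $M$.

*Step 3: a $K_{X'}$-positive ray.* Choose a rational ample class $P_0=aT+\pi^*M$ on $X'$ such that $M$ is interior to a chamber and not proportional to $H$. Consider
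$$P_t=P_0-tK_{X'}=(a+2t)T+\pi^*(M-tH),\qquad t\ge0 .$$
The path $M-tH$ leaves $\mathcal C$ at a nonzero boundary point. Before doing so, it passes through the interior of another chamber.

By Step 2, $P_t$ is not ample for any rational $t$ in the corresponding open interval. It is not nef there either, since otherwise $P_{t'}$ would be ample for all $0\le t'<t$. Fix such a rational $t$, and choose an extremal ray $R$ of $\overline{NE}(X')$ with $P_t\cdot R<0$. Since $P_0$ is ample, $K_{X'}\cdot R>0$.

*Step 4: the ray is admissible.* Since $P_t\in\mathcal M$, there is an effective $\Gamma\sim_{\mathbb Q}P_t$ containing neither $S$ nor $T$. As $K_X+S+T\sim0$, the pair $(X',S+T)$ is crepant to $(X,S+T)$. So it is lc, and its only lc places are $S$ and $T$.

On a log resolution we see that, for a fixed small $\delta>0$ and every $0<\epsilon<1$, the big divisor
$$D=(1-\epsilon)(S+T)+\delta\Gamma$$
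gives a klt pair $(X',D)$. Hence $X'$ is klt and the triple $(X',0,D)$ is pklt. For $\epsilon$ sufficiently small,
$$(K_{X'}+D)\cdot R=(\epsilon K_{X'}+\delta P_t)\cdot R<0 .$$
So $R$ is admissible.

It follows that no such $X'$ is an anticanonical minimal model or a non-admissible model. The anticanonical MMP can therefore always be continued, and by Step 1 all its steps are flips. ∎

## References

- [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
- [Bir] C. Birkar, *Singularities of linear systems and boundedness of Fano varieties*, Ann. of Math. 193 (2021).
- [CJK] S. Choi, S. Jang, D. Kim, *Adjoint asymptotic multiplier ideal sheaves associated to potential triples*, arXiv:2311.07441.
- [CJKL] S. Choi, S. Jang, D. Kim, D.-W. Lee, *A valuative approach to the anticanonical minimal model program*, arXiv:2506.13637.
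- [CJL] S. Choi, S. Jang, D.-W. Lee, *Admissible extremal rays and the anticanonical minimal model program*, arXiv:2611.04145.
- [CP] S. Choi, J. Park, *Potentially non-klt locus and its applications*, Math. Ann. 366 (2016).
- [CT] G. Chen, N. Tsakanikas, *On the termination of flips for log canonical generalized pairs*, Acta Math. Sin. (Engl. Ser.) 39 (2023).
- [Cut] S. D. Cutkosky, *Zariski decomposition of divisors on algebraic varieties*, Duke Math. J. 53 (1986).
- [ELMNP] L. Ein, R. Lazarsfeld, M. Mustaţă, M. Nakamaye, M. Popa, *Asymptotic invariants of base loci*, Ann. Inst. Fourier 56 (2006).
- [Has] K. Hashizume, *Full termination of MMP for klt pairs with big boundaries*, arXiv:2609.33679.
- [HL] Z. Hu, K. Liu, *Good minimal models and termination with scaling for compact Kähler pairs*, arXiv:2611.41013.
- [HW] C. Hacon, P. Wang, *Termination of the Kähler MMP with scaling*, arXiv:2611.29683.
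- [J] S. Jang, *Anticanonical minimal models and Zariski decomposition*, arXiv:2405.10533.
- [Laz] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.
- [Leh] B. Lehmann, *Algebraic bounds on analytic multiplier ideals*, Ann. Inst. Fourier 64 (2014).
- [Nak] N. Nakayama, *Zariski-decomposition and abundance*, MSJ Memoirs 14, 2004.
- [OAI] OpenAI, preprint, cited as [OAI1] in [HW].
- [Og] K. Oguiso, *Automorphism groups of Calabi–Yau manifolds of Picard number 2*, J. Algebraic Geom. 23 (2014).
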